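# Cultural drift: An exact critical noise rate in Axelrod's model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous theory of the transition induced by noise in Axelrod's model with $N$ agents, $F$ features and $q$ traits. On the square lattice, and in every other dimension, a sharp transition emerges as $F\to\infty$, at the noise rate $r_c=1/[(1-1/q)(N-1)]$. The proof uses a Lyapunov potential built from the overlaps of all pairs of agents. For $F=q=2$ on the square lattice we derive a scaling function of $rN\ln N$ in closed form. For $F=2$ and large $q$, order is lost at a rate of order at most $1/(qN)$, so the scaling is not universal in $q$. On the complete graph with many traits, every $F\ge3$ has a continuous transition at $rN=1$ with order parameter exponent $2$.

---

Statistical physics studies social systems through simple stochastic rules whose collective outcome is not evident from the rules themselves [1]. A recurring question is whether the order produced by imitation survives spontaneous changes of individual behavior.

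Axelrod's model of cultural dissemination [2] is a standard setting for this question. Each agent has $F$ *features*, each showing one of $q$ *traits*, and neighbors imitate each other with a probability equal to their similarity. Without noise the system freezes, in a monocultural or a multicultural state depending on $q$ [3]. Klemm, Eguíluz, Toral and San Miguel [4] added *cultural drift*, that is, random changes of traits at a rate $r$. Their simulations on the square lattice show order at small $r$ and disorder at large $r$. They located the change at $rT\sim1$, using a mean-field estimate $T=N\ln N$ of a relaxation time, and proposed a universal dependence on $r(1-1/q)N\ln N$. Later studies of this transition rely on simulation, scaling arguments or approximate master equations [5–7]. The rigorous work known to us concerns $r=0$ [8,9].

Here we locate the transition by proof. Our main result, (A), is an exact critical noise rate on the lattice, valid for all $q$ and $N$ in the limit of many features. Result (B) gives explicit rates below which one culture dominates the square lattice. Result (C) derives the $N\ln N$ law for $F=q=2$ and shows that universality in $q$ fails for $F=2$. Result (D) treats the mean-field geometry for every $F\ge3$, where the critical rate turns out to be $1/N$ rather than $1/T$.

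The agents occupy a connected graph with $N$ sites of degree $\Delta$ and $M=N\Delta/2$ bonds. By *lattice* we mean the periodic hypercubic lattice of dimension $d$ and side at least $3$. Agent $i$ has a culture $(\sigma_{i1},\dots,\sigma_{iF})\in\{1,\dots,q\}^F$, with $F,q\ge2$. Let $D_{ij}$ be the number of features in which $i$ and $j$ differ, and let $o_{ij}=1-D_{ij}/F$ be their overlap. Two kinds of events occur at Poisson times:

1. *Imitation*, at total rate $N$. An ordered pair of neighbors $(i,j)$ is drawn uniformly. With probability $o_{ij}$, agent $i$ copies from $j$ a uniformly chosen feature in which they differ, if there is one.
2. *Noise*, at total rate $rN$, with $0<r\le1$. A uniformly chosen feature of a uniformly chosen agent receives a uniformly chosen trait.

This is the continuous-time form of the model of Ref. [4]. A given differing feature is copied from $j$ to $i$ at rate $c_{ij}/\Delta$, where $c_{ij}=o_{ij}/D_{ij}$ is symmetric. We set $c_{ij}=0$ if $D_{ij}=0$.

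The process is irreducible. Its stationary average $\langle\cdot\rangle$ and generator $\mathcal L$ satisfy $\langle\mathcal LX\rangle=0$ for every observable $X$, and all probabilities below are stationary. An overbar denotes an average over ordered pairs of distinct sites. We write $\omega=\bar o$ for the mean overlap and $Z_k$ for the fraction of pairs at distance $k$. The largest connected homogeneous domain has size $S_{\max}$, and the most frequent culture has share $p_{\max}\ge S_{\max}/N$. Finally,
$$r'=r(1-1/q),\qquad R=r(N-1),\qquad R'=r'(N-1).$$

First we derive a sum rule. Adding up the changes of $D_{ij}$ feature by feature gives, for $i\neq j$,
$$\mathcal LD_{ij}=\frac1\Delta\sum_{z\sim i}c_{iz}(D_{zj}-D_{ij})+\frac1\Delta\sum_{z\sim j}c_{jz}(D_{iz}-D_{ij})+2r\Big(o_{ij}-\frac1q\Big).\tag{1}$$
Let $a\le1$ be the average of $c_{ij}D_{ij}$ over bonds, which is the fraction of imitation attempts that change a trait. In the sum of (1) over all pairs, the imitation terms cancel by symmetry except for those with $z=j$ or $z=i$. What remains is $2N[R(\omega-1/q)-a]$. Hence [9]
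$$\langle a\rangle=R\big(\langle\omega\rangle-1/q\big)=R'-R\langle1-\omega\rangle.\tag{2}$$
Let $p_{fs}$ be the frequency of trait $s$ in feature $f$, and $u_f=\sum_sp_{fs}^2$. Then $p_{\max}\le1/q+(u_f-1/q)^{1/2}$ and $F^{-1}\sum_fu_f\le\omega+1/N$. So (2) gives
$$\langle p_{\max}\rangle\le1/q+\sqrt{2/R}.\tag{3}$$
Thus global culture is absent whenever $rN\to\infty$, for all $F$ and $q$ and on every regular graph.

Equation (2) also suggests a threshold. The number of carriers of a new trait performs a fair random walk from $1$, which takes on average $N-1$ steps to reach $0$ or $N$. Noise therefore demands $R'$ imitations per attempt, and at most one is available. The difficulty is that attempts are wasted on identical or very dissimilar neighbors. We show that for many features this waste does not shift the threshold.

**(A)** *Fix a lattice of any dimension, $q\ge2$ and $r$, and let $F\to\infty$.*

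*If $R'<1$, the mean number of features on which the agents are not unanimous stays bounded, and $\mathrm{Prob}(S_{\max}=N)$ stays bounded away from zero. The mean fraction of bonds joining different cultures tends to $R'$.*

*If $R'\ge1$, then $\mathrm{Prob}(S_{\max}=N)\to0$. With probability tending to one, no culture has more than $1+1/r'$ members. Moreover,*
$$\Big(1-\frac1q\Big)\Big(1-\frac1{R'}\Big)\le1-\langle\omega\rangle\le(q-1)\Big(1-\frac1{R'}\Big)+o(1).\tag{4}$$

The lower bound in (4) follows from (2) and $a\le1$. For the rest we need the lattice Green function. Put $e_{\mathbf k}=1-d^{-1}\sum_\mu\cos k_\mu$, where $\mathbf k$ runs over the $N$ wave vectors. For a fixed site $j$ define
$$G_i=\frac1{N-1}\sum_{\mathbf k\ne0}\frac{1-\cos\mathbf k\cdot(i-j)}{e_{\mathbf k}},\qquad \bar G=\frac N{(N-1)^2}\sum_{\mathbf k\ne0}\frac1{e_{\mathbf k}}.\tag{5}$$
Here $\bar G$ is the mean of $G_i$ over $i\ne j$. In $d=2$ it is asymptotic to $\pi^{-1}\ln N$.

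The sum $\sum_{z\sim i}(G_z-G_i)$ equals $\Delta$ at $i=j$ and $-\Delta/(N-1)$ elsewhere. By symmetry, $G=1$ at the neighbors of $j$. The increment of $G$ in a fixed direction is harmonic except on the two bonds touching $j$, where it equals $\pm1$. The maximum principle therefore gives $|G_z-G_i|\le1$ on every bond. For any function with $X_j=0$, summation by parts yields
$$\sum_{\{i,z\}}(G_z-G_i)(X_z-X_i)=\frac\Delta{N-1}\sum_iX_i,\qquad\sum_{\{i,z\}}(G_z-G_i)^2=\Delta\bar G,\tag{6}$$
where the sums on the left run over bonds.

We now construct the Lyapunov potential. Choose $\Lambda\ge2$, set
$$\delta=\frac r{qN(1+R)},\qquad K=\frac{Ne^\Lambda}\delta,$$
and assume $F\ge\Lambda K/\delta$. Let $\chi(x)$ equal $0$ for $x\le Ke^{-\Lambda}$, equal $1$ for $x\ge K$, and equal $1+\Lambda^{-1}\ln(x/K)$ in between. Define
$$\psi(x)=\frac{\chi(x)}{\max(1-x/F,\delta)},\qquad\Phi=\frac1{2N}\sum_{i\ne j}\int_0^{D_{ij}}\psi(x)\,dx.\tag{7}$$
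Apart from the cutoffs, $\Phi$ is proportional to $-\sum\ln o_{ij}$. The logarithm compensates for the reluctance of dissimilar agents to interact, and the slow ramp $\chi$ compensates for identical neighbors. Writing $\chi$ for $\chi(D_{ij})$ under an overbar, we claim that in every configuration
$$\mathcal L\Phi\le-(1-R')\,\bar\chi-\frac Rq\,\overline{\chi(1-o)}+\kappa,\qquad\kappa=\frac{3+2\bar G}\Lambda.\tag{8}$$

To prove this, note that $0\le\psi'\le2/(N\Lambda)$ and that each $D_{ij}$ jumps by $\pm1$ at total rate at most $4$. Second-order terms therefore contribute at most $2/\Lambda$ to $\mathcal L\Phi$. Using (1) and $\psi(0)=0$, we obtain
$$\mathcal L\Phi\le-\frac1{N\Delta}\sum_jE_j+R\,\overline{\psi(D)(o-1/q)}+\frac2\Lambda,\tag{9}$$
where
$$E_j=\sum_{\{i,z\}}c_{iz}(D_{zj}-D_{ij})\big[\psi(D_{zj})-\psi(D_{ij})\big].$$
Every term of $E_j$ is nonnegative.

Suppose first that some pair has overlap below $\delta$. Its two orderings contribute at most $2r/N-2(1+R)$ to the middle term of (9). Every other ordered pair contributes at most $r/N$. The middle term is then at most $-2-R$, which implies (8).

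Otherwise $\psi(D)=\chi/o$ for all pairs. Since $1/o\ge2-o$, the middle term is at most $R'\bar\chi-(R/q)\overline{\chi(1-o)}$. To bound $E_j$, label a bond so that $x=D_{ij}\le y=D_{zj}$, and put $t=\Lambda[\chi(y)-\chi(x)]$. If $t>0$, then $x<K$ and $y\ge xe^t\ge x(1+t)$. The triangle inequality gives $0<D_{iz}\le x+y$, and hence
$$o_{iz}\ge o_{zj}-K/F\ge(1-1/\Lambda)\,o_{zj}.$$
Also $\psi(y)-\psi(x)\ge t/(\Lambda o_{zj})$. The term of this bond is therefore at least
$$\frac{1-1/\Lambda}\Lambda\,t\,\frac{y-x}{y+x}\ \ge\ \frac{1-1/\Lambda}\Lambda\,\frac{t^2}{2+t}\ \ge\ \frac{1-1/\Lambda}\Lambda\,(\theta t-2\theta^2)\tag{10}$$
for any $|\theta|\le1$. The last step is trivial for $\theta\le0$. For $\theta\in[0,1]$ it follows from
$$t^2-(2+t)(\theta t-2\theta^2)=(1-\theta)(t-\theta)^2+(3+\theta)\theta^2.$$
The final bound in (10) also holds when $t=0$. We take $\theta=G_z-G_i$, sum over bonds and apply (6) with $X_i=\chi(D_{ij})$. This gives
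$$\frac1{N\Delta}\sum_jE_j\ge\Big(1-\frac1\Lambda\Big)\Big(\bar\chi-\frac{2\bar G}\Lambda\Big)\ge\bar\chi-\frac{1+2\bar G}\Lambda,$$
and (8) follows.

Averaging (8), and using $1-o\le K/F+\chi(1-o)$, we find
$$1-\langle\omega\rangle\le\frac1\Lambda+\frac qR\big[\max(R'-1,0)+\kappa\big].\tag{11}$$
Since $\Lambda$ may grow with $F$, this proves the upper bound in (4). The estimate also allows the lattice to grow. In $d=2$, at fixed $q$ and $R'$, the choice $\Lambda=\frac12\ln F$ makes the error $O(\ln N/\ln F)$ whenever this ratio is small.

Now let $R'<1$. Fix $\Lambda$ so that $\kappa\le\gamma:=(1-R')/[N(N-1)]$. Then $K$ and $\delta$ do not depend on $F$. If some $D_{ij}\ge K$, then (8) gives $\mathcal L\Phi\le-\gamma$. Otherwise $\Phi\le NK/\delta$ and $\mathcal L\Phi\le\gamma$. The jumps of $\Phi$ are at most $1/\delta$ and occur at rate at most $2N$. Consequently $\mathcal L\Phi^2\le-2\gamma\Phi+\text{const}$, and $\langle\Phi\rangle$ is bounded uniformly in $F$ [10].

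The integral in (7) is at least $D_{ij}-K$, so every $\langle D_{ij}\rangle$ is bounded. The same holds for $\langle\nu\rangle$, where $\nu\le\sum_jD_{1j}$ is the number of non-unanimous features. Choose $\nu_0$ with $\mathrm{Prob}(\nu\le\nu_0)\ge1/2$ for all large $F$. From any such configuration, at most $N\nu_0$ imitations along a spanning tree produce a monoculture. Each has rate at least $1/(2\Delta\nu_0)$ once $F\ge2\nu_0$, and the total rate of events is at most $2N$. The probability of being monocultural one time unit later is thus bounded below, and so is $\mathrm{Prob}(S_{\max}=N)$ by stationarity.

The fraction of bonds joining different cultures is $a$ plus the bond average of $D_{ij}/F$. By (2), its mean is $R'+O(1/F)$. This completes the case $R'<1$.

At $R'=1$, Eqs. (2) and (11) give $\mathrm{Prob}(S_{\max}=N)\le1-\langle a\rangle\to0$. It remains to bound the size of a culture, which also settles $R'>1$.

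Take a set $B$ of $n$ sites with $r'(n-1)>1$. Write $x_{ij}=D_{ij}/F$, and let $Q$ be the sum of $x_{ij}$ over ordered pairs in $B$. Suppose that every distance $x_{iz}$ from $B$ to its complement is at least $2Q$. By the triangle inequality, the bonds leaving $B$ then contribute nonnegative terms to (1). Each of the at most $n\Delta/2$ internal bonds contributes at least $-4/\Delta$ to $F\mathcal LQ$. Thus
$$F\mathcal LQ\ge2n\,[r'(n-1)-1]-2rQ.\tag{12}$$

Let $\xi\in[0,1]$ be a smooth function of the distances from $B$ to its complement. We take it to vanish if one of them is below $x_0>0$, and to equal $1$ if all are at least $2x_0$. Let $\zeta$ be smooth and nondecreasing, with $\zeta'(0)=1$ and $\zeta$ constant on $[1,\infty)$. The $x_{ij}$ jump by $1/F$ at bounded rates, so stationarity of $\eta\,\zeta(Q/\eta)\,\xi$ gives
$$\limsup_{F\to\infty}\big\langle\xi\,\zeta'(Q/\eta)\,F\mathcal LQ\big\rangle=O(\eta).$$
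For small $\eta$, (12) bounds $F\mathcal LQ$ below by a positive constant wherever $\xi\zeta'\neq0$.

Consider any weak limit of the law of $(x_{ij})$. Letting $\eta\to0$ and then $x_0\to0$ shows that $B$ is almost surely not an equivalence class of the relation $x_{ij}=0$. So no class has more than $1+1/r'$ sites. The event that a larger set has zero mutual distances is closed, and its probability therefore tends to zero. This proves (A).

We next consider small noise rates. Let $b(n)$ be the least number of bonds in a cut that leaves at least $\min(n,N-n)$ sites on each side, and put $T^*=M\sum_{n=1}^{N-1}1/b(n)$. On the square lattice, a set of $n\le N/2$ sites has at least $\sqrt n$ boundary bonds [11]. Hence $T^*=O(N^{3/2})$.

**(B)** *On the square lattice, for every $q$,*
$$\liminf_{F\to\infty}\mathrm{Prob}(S_{\max}=N)\ge1-r'T^*.\tag{13}$$
*For $q=2$ and every finite $F$,*
$$\langle p_{\max}\rangle\ge1-4F^2rT^*.\tag{14}$$

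For (13), define $h$ by $h(0)=h(N)=0$ and $h(n+1)-2h(n)+h(n-1)=-1/b(n)$. Its increments are at most $h(1)=T^*/(2M)$ in absolute value. Consider $\sum_{f,s}h(Np_{fs})$. Imitation raises and lowers each trait count at equal rates. If $\nu\ge1$, then $c_{ij}\ge1/\nu-1/F$ on every bond joining different cultures, and each non-unanimous feature has at least two traits. The drift due to imitation is then at most $-2(1-\nu/F)/\Delta$. The drift due to noise is at most $2r'Nh(1)=2r'T^*/\Delta$. Stationarity gives
$$\mathrm{Prob}(\nu\ge1)\le r'T^*+\langle\nu\rangle/F.$$
Since $T^*\ge N$, the bound (13) is nontrivial only if $R'<1$, and then $\langle\nu\rangle/F\to0$ by (A).

For (14), put $n_f=Np_{f1}$ and $m_f=\min(n_f,N-n_f)$. Let $y$ be either $n_1-n_2$ or $n_1+n_2-N$. Imitation moves $y$ up and down by one at a common rate $A$, and noise moves it at total rate $rN/F$. Stationarity of $|y-k|$ gives $\langle A\,\mathbf 1_{y=k}\rangle\le rN/(2F)$ for every integer $k$.

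If $|m_1-m_2|=k\ge1$, one of the two choices of $y$ equals $\pm k$. Moreover, the set $\{i:\sigma_{i1}\ne\sigma_{i2}\}$ and its complement each have at least $k$ sites. Every bond between them differs in exactly one of the two features, so $A\ge b(k)/(F^2\Delta)$. Summing over $k$, the two signs and the two choices of $y$ gives
$$\mathrm{Prob}(m_1\ne m_2)\le4FrT^*.$$

Now $\min(m_1,m_2)$ is concave in $(n_1,n_2)$, so imitation gives it a nonpositive drift. When $m_1=m_2$, noise cannot raise it and lowers it at rate at least $rm_1/F$. Otherwise noise raises it at rate at most $rN/(2F)$. Hence $\langle m_1\mathbf 1_{m_1=m_2}\rangle\le(N/2)\,\mathrm{Prob}(m_1\ne m_2)$. Adding the complementary event gives $\langle m_1\rangle\le4FrT^*N$, and summing over features proves (14).

These estimates for $p_{\max}$ can be turned into estimates for $S_{\max}$. If $m$ sites lie outside the leading culture, its domains of size at most $N/2$ have total boundary at most $4m$, and hence total size at most $16m^2$. Thus $\langle S_{\max}\rangle/N\to1$ whenever $1-\langle p_{\max}\rangle=o(N^{-1/2})$.

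Is the dependence on $N$ and $q$ universal? For two features this can be decided.

**(C)** *Let $F=2$. On the square lattice with $q=2$, if $N\to\infty$ and $rN\ln N\to x\in[0,\infty]$, the probability that two random agents have the same culture obeys*
$$\langle Z_0\rangle\to\frac14+\frac3{4\,(1+2x/\pi)}.\tag{15}$$
*On every regular graph and for every $q$,*
$$\langle p_{\max}\rangle\le\frac2N+\Big(\frac4{qrN}+\frac2{q^2}\Big)^{1/3}.\tag{16}$$

With two features, an imitation replaces the agent's culture by that of its neighbor. The number $n_\alpha$ of agents with culture $\alpha$ therefore goes up and down at equal rates. Counts of cultures at distance $2$ never jump together, so their product has no drift under imitation. The same is then true of $Z_2$ [12]. Noise takes a pair from distance $1$ to $2$ at rate $r'$, and back at rate $2r/q$. On every graph, then,
$$\langle Z_2\rangle=\frac{q-1}2\,\langle Z_1\rangle.\tag{17}$$

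For $q=2$, the parity $\tau_i=(-1)^{\sigma_{i1}+\sigma_{i2}}$ evolves as a noisy voter model [13]. For $i\ne j$, the correlation $\rho(i-j)=\langle\tau_i\tau_j\rangle$ satisfies
$$\frac1\Delta\sum_{z\sim i}\big[\rho(z-j)-\rho(i-j)\big]=2r\rho(i-j),$$
with $\rho(0)=1$. Its Fourier transform is thus proportional to $1/(2r+e_{\mathbf k})$ [14]. Since $\langle Z_1\rangle=(1-\bar\rho)/2$, Eq. (17) gives $\langle Z_0\rangle=1/4+3\bar\rho/4$. Equivalently,
$$\frac1N+\Big(1-\frac1N\Big)\langle Z_0\rangle=\frac14+\frac34\Big[1+\sum_{\mathbf k\ne0}\frac{2r}{2r+e_{\mathbf k}}\Big]^{-1}.\tag{18}$$
In $d=2$ and for finite $x$, we have $r\ll\min_{\mathbf k\neq0}e_{\mathbf k}$, and the sum tends to $2x/\pi$. The case $x=\infty$ follows by monotonicity in $r$. This proves (15).

For general $q$, let $m_\alpha$ count the agents at distance $1$ from $\alpha$, and write $(n)_3=n(n-1)(n-2)$. Imitation raises $n_\alpha$ at rate at most $m_\alpha/2$, and noise raises it at rate $rm_\alpha/(2q)$. Therefore
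$$\mathcal L(n_\alpha)_3\le3m_\alpha n_\alpha\big(1+rN/(2q)\big)-3r'(n_\alpha)_3.$$
We have $\sum_\alpha m_\alpha n_\alpha\le N^2Z_1$, and (17) implies $\langle Z_1\rangle\le2/q$. With $r'\ge r/2$, this gives $N^{-3}\sum_\alpha\langle(n_\alpha)_3\rangle\le4/(qrN)+2/q^2$, which proves (16).

Take $r'=N^{-7/4}$ on the square lattice, so that the scaling variable of Ref. [4] is the same for all $q$. For $q=2$, Eq. (18) gives $1-\langle p_{\max}\rangle=O(N^{-3/4}\ln N)$, and so $\langle S_{\max}\rangle/N\to1$. For $q=N$, Eq. (16) gives $\langle S_{\max}\rangle/N\to0$. No scaling form in that variable alone can hold for $F=2$.

We now turn to the complete graph, on which $T$ was calculated. Here $S_{\max}/N=p_{\max}$ and $a=\omega-Z_0$, so (2) becomes
$$\langle Z_0\rangle=(1-R)\langle\omega\rangle+R/q.\tag{19}$$
For $F=2$, combining this with (17) gives $\langle Z_0\rangle=q^{-2}+(1-q^{-2})/(1+qR)$, a smooth crossover at $R\sim1/q$. With more features the outcome is different.

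**(D)** *Let $F\ge3$, and let $N\to\infty$ on the complete graph at fixed $q$ and $R>0$. Every limit point $S$ of $\langle S_{\max}\rangle/N$ satisfies $S\le q^{-1/2}$ if $R\ge1$. If $R\le1$, then $S\ge1-CR$ and*
$$c\,\big[(1-R)^2+1/q\big]\le S\le C\,\big[(1-R)^2+1/q\big].\tag{20}$$
*Here and below, $c$ and $C$ are positive constants depending only on $F$.*

For $R\ge1$, Eqs. (2) and (19) give $\langle Z_0\rangle\le1/q$. The claim follows from $p_{\max}^2\le Z_0+1/N$. From now on $R\le1$, and we write $\epsilon=1-R$.

We first show that the features become independent across the population [15]. Let $\mathcal S=-\sum_\alpha\ln n_\alpha!$ and $I(x,y)=x\ln(x/y)-x+y\ge0$. For cultures $\alpha,\beta$ that differ in feature $f$, let $\alpha',\beta'$ be obtained by exchanging that feature. The exchange is an involution and preserves the distance, hence also the rate $c_{\alpha\beta}$. A move $\alpha\to\alpha'$ changes $\mathcal S$ by $\ln[n_\alpha/(n_{\alpha'}+1)]$. Symmetrizing in $\alpha$ and $\beta$ gives
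$$\mathcal L\mathcal S=\frac1{2(N-1)}\sum_{\alpha,\beta,f}c_{\alpha\beta}\,I\big(n_\alpha n_\beta,(n_{\alpha'}+1)(n_{\beta'}+1)\big)+\frac r{Fq}\sum_{D(\alpha,\beta)=1}I(n_\alpha,n_\beta+1)+O(1).\tag{21}$$
The remainder is bounded at fixed $F$ and $q$, because the quadratic terms of $x-y$ cancel under the involution. Both nonnegative terms in (21) thus have bounded means.

Pass to any weak limit of the frequencies $p_\alpha=n_\alpha/N$. The function $I$ is homogeneous and lower semicontinuous, with $I(x,0)=\infty$ for $x>0$. Since $rN\to R>0$, the second term shows that $p_\alpha>0$ implies $p_\beta>0$ at distance $1$. So all $p_\alpha$ are almost surely positive. The first term forces $p_\alpha p_\beta=p_{\alpha'}p_{\beta'}$ whenever $c_{\alpha\beta}>0$. For $F\ge3$ this includes all pairs at distance $2$. All mixed second differences of $\ln p_\alpha$ then vanish, and $p_\alpha=\prod_fp_{f\alpha_f}$.

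For the rest of the proof, $\langle\cdot\rangle$ refers to this limit. In it $\omega=F^{-1}\sum_fu_f\ge1/q$ and $Z_0=\prod_fu_f\le\omega^F$. Expand $FN\mathcal L$ to second order on smooth functions of the $p_{fs}$. The first-order imitation terms cancel exactly, and we obtain $\langle\mathcal GX\rangle=0$ with
$$\mathcal G=\sum_f\Big[\Gamma_f\sum_{s,t}p_{fs}(\delta_{st}-p_{ft})\partial_{fs}\partial_{ft}+R\sum_s\Big(\frac1q-p_{fs}\Big)\partial_{fs}\Big].\tag{22}$$
Here $\Gamma_f$ is the mean of $l/(F-l)$, where $l$ counts the features other than $f$ on which two independent draws from $p$ agree. In particular,
$$F^{-1}\sum_{g\ne f}u_g\le\Gamma_f\le F\omega,\qquad F^{-1}\sum_f\Gamma_f(1-u_f)=a.$$

The product rule reads $\mathcal G(XY)=X\mathcal GY+Y\mathcal GX+2[X,Y]$. The bracket is $[X,Y]=\sum_f\Gamma_f\,\mathrm{Cov}(\partial_{fs}X,\partial_{fs}Y)$, with $s$ drawn from $p_f$. Put
$$P_m=\sum_{f,s}p_{fs}^m,\qquad v_f=\sum_sp_{fs}^3-u_f^2,\qquad V=[\omega,\omega]=\frac4{F^2}\sum_f\Gamma_fv_f.$$
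Direct differentiation gives
$$\begin{aligned}\mathcal Gu_f&=2\Gamma_f(1-u_f)-2R(u_f-1/q),\\ \mathcal Gv_f&=2\Gamma_fu_f(1-u_f)+Ru_f(u_f-1/q)-(14\Gamma_f+3R)v_f,\\ \mathcal G\omega&=2(\epsilon\omega-Z_0+R/q).\end{aligned}\tag{23}$$
We shall use $-2Z_0\le\mathcal G\omega\le2\omega$ and $P_{m+1}\le\sqrt{F\omega}\,P_m$. We also have $V\le C\omega P_3\le C\omega^{5/2}$, and $V\le Ca$ because $v_f\le1-u_f$.

Stationarity of $\ln\omega$ gives
$$\epsilon+\frac Rq\langle\omega^{-1}\rangle=\langle Z_0/\omega\rangle+\frac12\langle V/\omega^2\rangle.\tag{24}$$
The right side is at most $C\langle\sqrt\omega\rangle$. For $R\le1/2$ this yields $\langle\omega\rangle\ge c$. Then (19) and $p_{\max}\ge Z_0$ prove (20) in that range.

Equation (24) also implies $\langle a/\omega\rangle\le R+\frac12\langle V/\omega^2\rangle$. For small $\omega$ we have $V/\omega^2\le1-\omega\le a/\omega$, and elsewhere $V/\omega^2\le Ca$. Since $\langle a\rangle\le R$, we get $\langle a/\omega\rangle\le CR$. As $1-Z_0\le F(1-\omega)\le Fa/\omega$, this proves $S\ge1-CR$.

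For $1/2\le R\le1$ we need two moment inequalities. The first is
$$\langle P_m\omega^\lambda\rangle\le C\langle P_{m-1}\omega^{\lambda+1}\rangle,\qquad m\in\{3,4\},\quad-1\le\lambda\le1/4.\tag{25}$$
Indeed, (22) and the bounds above give
$$\mathcal GP_m\le C\omega P_{m-1}-mRP_m,\qquad|[P_m,\omega]|\le C\omega^2P_{m-1},\qquad\mathcal G\omega^\lambda\le\tfrac12\omega^\lambda+C\omega^{\lambda+1/2}.$$
Since $mR\ge3/2$, the product rule yields $\mathcal G(P_m\omega^\lambda)\le-P_m\omega^\lambda+CP_{m-1}\omega^{\lambda+1}$. Averaging proves (25).

The second inequality is
$$\langle\omega^3W\rangle\le C\langle VW\rangle+C/q,\qquad W=(\omega+\eta)^{-\lambda},\quad0\le\lambda\le2,\quad\eta\ge0.\tag{26}$$
Here $\mathcal GW\ge-4W$ and $|dW/d\omega|\le2W/\omega$. Suppose that $X\ge0$ satisfies $\mathcal GX\ge Y-CX$ and $|[X,\omega]|\le C\omega V$. Stationarity of $XW$ then gives $\langle YW\rangle\le C\langle(X+V)W\rangle$. We apply this twice, with $f\ne g$.

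First take $X=u_gv_f\le CV$. By (23) we may use $Y=Ru_gu_f^2-C\omega^2/q$. Since $\omega^2W\le1$, this bounds $\langle u_gu_f^2W\rangle$ by the right side of (26). Next take $X=u_gu_f^2$, for which we may use $Y=2u_f^3/F$. This bounds $\langle u_f^3W\rangle$ in the same way, and $\omega^3\le\sum_fu_f^3$ gives (26). In both cases the bracket condition follows from $v_f\le u_f\le F\omega$, $[u_f,u_f]=4\Gamma_fv_f$ and $|[v_f,u_f]|\le12\Gamma_fv_f$. The last bound holds because $3p^2-4u_fp$ is $6$-Lipschitz in $p\in[0,1]$.

By (25) with $m=3$ and $\lambda=-1$, the right side of (24) is at most $C\langle\omega\rangle$. Jensen's inequality then gives $\langle\omega\rangle\ge c(\epsilon+q^{-1/2})$.

Conversely, take $\eta=q^{-1/2}$ and $W=(\omega+\eta)^{-2}$. Stationarity of $\ln(\omega+\eta)$ gives $\langle VW\rangle\le2\epsilon+2\eta$. Since $\omega\le\eta+4\omega^3W$, Eq. (26) gives $\langle\omega\rangle\le C(\epsilon+q^{-1/2})$. With (19), we conclude that
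$$c(\epsilon^2+1/q)\le\langle Z_0\rangle\le C(\epsilon^2+1/q).\tag{27}$$

It remains to show that $\langle p_{\max}\rangle\le C\langle Z_0\rangle$. Stationarity of $\omega-\frac45\omega^{5/4}$, together with (19) and (23), gives $\langle V\omega^{-3/4}\rangle\le8\langle Z_0\rangle$. Then (26) and (27) give $\langle\omega^{9/4}\rangle\le C\langle Z_0\rangle$. Since $F\ge3$,
$$p_{\max}\le\max_{f,s}p_{fs}^3\le\omega^{9/4}+P_4\,\omega^{-3/4}.$$
Two applications of (25) bound the mean of the last term by $C\langle\omega^{9/4}\rangle$. This proves (D).

We finally compare with the decoupled dynamics of Ref. [4], in which an imitation is accepted whatever the overlap. On the complete graph that dynamics obeys (2) with $a\ge1-\omega$, so $\langle\omega\rangle\ge1/(1+R)$ for every $q$. In Axelrod's model, (19) gives $\langle\omega\rangle\le R/[(R-1)q]$ for $R>1$. The loss of overlap at a finite value of $R$ is therefore caused by the preference for similar partners.

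In summary, the noise-induced transition has an exact critical point in two limits. On lattices with many features it lies at $r(1-1/q)(N-1)=1$. On the complete graph with $F\ge3$ and many traits it lies at $rN=1$, where the order parameter vanishes quadratically.

Result (A) is asymptotic in $F$ and makes no quantitative prediction for the value $F=10$ simulated in Ref. [4]. It also allows $\langle S_{\max}\rangle/N$ to become small below $r_c$ on large lattices, since the probability of a monoculture depends on $N$. For fixed $F\ge3$ on the square lattice we have not proved the $N\ln N$ law. There, (3) and (14) place the loss of a dominant culture between rates of order $N^{-3/2}$ and $N^{-1}$ when $q=2$, and only the upper bound is established for $q\ge3$.

---

[1] C. Castellano, S. Fortunato and V. Loreto, Rev. Mod. Phys. **81**, 591 (2009).

[2] R. Axelrod, J. Conflict Resolut. **41**, 203 (1997).

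[3] C. Castellano, M. Marsili and A. Vespignani, Phys. Rev. Lett. **85**, 3536 (2000).

[4] K. Klemm, V. M. Eguíluz, R. Toral and M. San Miguel, Phys. Rev. E **67**, 045101(R) (2003); arXiv:cond-mat/0205188.

[5] K. Klemm, V. M. Eguíluz, R. Toral and M. San Miguel, J. Econ. Dyn. Control **29**, 321 (2005).

[6] R. Toral and C. J. Tessone, Commun. Comput. Phys. **2**, 177 (2007).

[7] L. De Sanctis and T. Galla, Phys. Rev. E **79**, 046108 (2009).

[8] N. Lanchier, Ann. Appl. Probab. **22**, 860 (2012); N. Lanchier and J. Schweinsberg, Stoch. Proc. Appl. **122**, 3701 (2012); N. Lanchier and S. Scarlatos, Ann. Appl. Probab. **23**, 2538 (2013).

[9] For $r=0$, the martingale property of trait counts and the drift of the total pairwise overlap on an arbitrary graph are given by M. Boudourides, arXiv:2611.18719. Equation (2) adds the noise to that identity.

[10] This is the standard drift method for Markov chains: F. G. Foster, Ann. Math. Stat. **24**, 355 (1953); B. Hajek, Adv. Appl. Probab. **14**, 502 (1982). Describing a population with many loci by its matrix of overlaps goes back to P. G. Higgs and B. Derrida, J. Phys. A **24**, L985 (1991). The use of a test flow in (10) is modeled on Thomson's principle for electrical networks.

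[11] B. Bollobás and I. Leader, Combinatorica **11**, 299 (1991).

[12] This conservation law was found for the noiseless model on the complete graph by L. Pedraza, S. Pinto, J. P. Pinasco and P. Balenzuela, arXiv:2006.15241. They also found an attracting manifold of independent features in their mean-field equations for $F=3$.

[13] For $r=0$ this reduction is due to F. Vazquez, P. L. Krapivsky and S. Redner, J. Phys. A **36**, L61 (2003), and to Lanchier [8]. Parity alone does not distinguish identical from opposite cultures. Equation (17) supplies that information.

[14] This is the classical stepping-stone calculation of M. Kimura and G. H. Weiss, Genetics **49**, 561 (1964). For the time scale $N\ln N$ of the planar voter model see J. T. Cox, Ann. Probab. **17**, 1333 (1989).

[15] Equation (21) is a finite-population form of the entropy theorem for recombination; see Y. Rabinovich, A. Sinclair and A. Wigderson, Proc. 33rd IEEE FOCS, 304 (1992). For diffusion limits with fast and slow variables see S. N. Ethier and T. Nagylaki, Adv. Appl. Probab. **12**, 14 (1980).
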